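\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assertion}[Theorem]{Assertion}

\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\vphi{\varphi}
\newcommand\si{\sigma}
\newcommand\Si{\Sigma}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title[$\mu$-Zariski pairs of arbitrary degree and dimension]
{On $\mu$-Zariski pairs of links of arbitrary degree and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oka showed that two weak Zariski pairs of quartics give surface singularities
in different connected components of the $\mu$-constant stratum. He asked if
this holds for every Zariski pair and every weak Zariski pair. We prove that
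it does, with no condition on the degree or on the singularities of the curves.
More precisely, in any number of variables, two L\^e--Yomdin functions
$f_d+f_{d+m}+\cdots$ and $g_d+g_{d+m}+\cdots$ with singular tangent cones are
joined by a $\mu$-constant path if and only if their tangent cones are joined
by an equisingular path (Theorem \ref{mu-zariski}). This follows from a theorem
on arbitrary $\mu$-constant families: an isolated singular point of the
projective tangent cone stays isolated, also in the limit, and keeps its Milnor
number (Theorem \ref{stable}). In particular, a component of the
$\mu$-constant stratum is $\mu^*$-constant as soon as one member has a
projective tangent cone with only isolated singularities
(Theorem \ref{component}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $f(\mathbf z)$ be a germ of a holomorphic function with an isolated
singularity at the origin of $\mathbb C^n$, and let $f=f_d+f_{d+1}+\cdots$,
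$f_d\ne0$, be its expansion into homogeneous forms. The hypersurface
$C(f)=\{f_d=0\}\subset\mathbb P^{n-1}$ is the {\em projective tangent cone}
of $f$. We write $\mu$ for the Milnor number and
$\mu^*=(\mu^{(n)},\dots,\mu^{(1)})$ for Teissier's sequence of the Milnor
numbers of generic linear sections (\cite{Teissier}). Following Oka \cite{Oka},
two germs with equal Milnor numbers and equal monodromy zeta functions form a
{\em $\mu$-Zariski pair} if no $\mu$-constant path joins them.

Candidates for such pairs come from plane curves. If $f_d=0$ and $g_d=0$ form a
Zariski pair or a weak Zariski pair, then in generic coordinates $f_d+z^{d+m}$
and $g_d+z^{d+m}$ have the same $\mu^*$ and the same zeta function. The main
theorem of \cite{Oka} says that they form a $\mu$-Zariski pair for two
particular pairs of nodal quartics. Its proof examines the possible initial
forms of degree at most $4$ one by one. The general case is posed in Problems
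2(1), 2(3) and 3 at the end of that paper.

Several related results are known. For $m=1$, Artal Bartolo \cite{Artal}
distinguished the two germs by the Jordan form of the monodromy when the curves
have different Alexander polynomials. See \cite{ALM} for small deformations in
the case $m=1$. Eyral and Oka \cite{EO} showed that a Zariski pair with Newton
non-degenerate singularities gives germs in different components of the
{\em $\mu^*$-constant} stratum. Eyral, Ishikawa and Oka \cite{EIO} treated
weighted L\^e--Yomdin functions, and with Turhan \cite{EIOT} a class with
non-reduced tangent cones. These two papers exclude the $\mu$-constant paths
which {\em stay in a prescribed space of polynomials with a fixed Newton
boundary}. Fern\'andez de Bobadilla and Pe{\l}ka \cite{BP} proved that all
$\mu$-constant families are equimultiple. Topological triviality of
$\mu$-constant families of surfaces is the main theorem of the recent preprint
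\cite{OpenAI}, which we do not use. It separates two germs only when their
embedded topologies are known to differ.

The remaining difficulty is that a reduced tangent cone might acquire a
multiple component somewhere along a $\mu$-constant path. The topology of the
cone alone does not prevent this. For example, the cubics $x(xy+sz^2)=0$ are
homeomorphic for all $s$, including $s=0$, and their complements are isomorphic.

The purpose of this paper is to exclude such degenerations in every dimension
(Theorems \ref{stable} and \ref{component}). As a consequence we determine
exactly when two L\^e--Yomdin functions lie in the same component of the full
$\mu$-constant stratum (Theorem \ref{mu-zariski}). This answers the three
problems above affirmatively (Corollary \ref{pairs} and \S\ref{examples}).
The results are stated in \S\ref{statements}, and the main proof is given in
\S\ref{proof}.

\section{Preliminary}
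We assume $n\ge2$. Homology and cohomology have coefficients in $\mathbb Q$,
and $H_c^*$ is cohomology with compact supports. For a family of spaces $H_s$
and a set $I$ of parameters, we put $H_I=\{(s,x)\mid s\in I,\ x\in H_s\}$.

\subsection{The $\mu$-constant stratum}\label{stratum}
Fix $\mu\ge1$ and any $D\ge\mu+1$. By finite determinacy, a germ with Milnor
number $\mu$ may be replaced by its $D$-jet. The {\em $\mu$-constant stratum}
$\mathcal M(\mu)$ is the set of polynomials of degree at most $D$ which vanish
at the origin and have Milnor number $\mu$ there. The $\mu^*$-constant stratum
is defined in the same way.

A {\em $\mu$-constant family} is a holomorphic map $s\mapsto h_s$ from a disk
$\De$ centered at $0$ to $\mathcal M(\mu)$. We shrink $\De$ whenever necessary.
Since $\mathcal M(\mu)$ is a locally closed algebraic set, two points of a
connected component are joined by a chain of algebraic curves in it (see also
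\cite{EO2}). So an invariant which is constant near $s=0$ in every
$\mu$-constant family is constant on each connected component.

\begin{Theorem}[Fern\'andez de Bobadilla--Pe{\l}ka \cite{BP}]\label{equimultiple}
In a $\mu$-constant family, the multiplicity of $h_s$ is independent of $s$.
\end{Theorem}

We write $\nabla h_s=(\partial h_s/\partial z_1,\dots,\partial h_s/\partial z_n)$.

\begin{Lemma}\label{Loj}
For a $\mu$-constant family there are $0<\rho\le1$, $c>0$ and
$0<\theta\le1/2$ such that, for $s\in\De$ and $0<\|\mathbf z\|\le\rho$,
\[
\nabla h_s(\mathbf z)\ne0,\qquad
|h_s(\mathbf z)|\le c\,\|\nabla h_s(\mathbf z)\|^{1+\theta}.
\]
\end{Lemma}
\begin{proof}
The first assertion is the conservation of the Milnor number. By L\^e--Saito
\cite{LS}, $\mu$-constancy implies
$|\partial h_s/\partial s|\le\|\nabla h_s\|$ near $(\mathbf z,s)=(0,0)$.
Now apply the {\L}ojasiewicz gradient inequality to the function
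$(\mathbf z,s)\mapsto h_s(\mathbf z)$.
\end{proof}

\subsection{Tangent cone and blowing-up}\label{blowup}
We regard $C(f)$ as a divisor and put
\[
S(f)=\{\nabla f_d=0\}\subset\mathbb P^{n-1},\qquad
S'(f)=S(f)\cap\{f_{d+1}=0\}.
\]
Thus $S(f)$ is the singular locus of $C(f)$, including the multiple components.
For $n=3$, it is finite if and only if $C(f)$ is reduced. If $S(f)$ is finite,
generic proper linear sections of $C(f)$ are smooth, so that
\begin{equation}\label{mustar}
\mu^*(f)=\bigl(\mu(f),(d-1)^{n-1},\dots,d-1\bigr).
\end{equation}

Let $V(f)$ be the zero set of $f$ in a small closed ball, and let $\tilde V(f)$
be its strict transform by the blowing-up of the origin. In the chart
$\mathbf z=(w\mathbf u,w)$, it is defined by
$f_d(\mathbf u,1)+wf_{d+1}(\mathbf u,1)+\cdots=0$. Hence $\tilde V(f)$ meets
the exceptional divisor in $C(f)$, and its singular locus is $S'(f)$.

\subsection{Equisingular strata and L\^e--Yomdin functions}\label{LY}
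Let $\mathcal E(d,\nu)$ be the set of forms of degree $d$ whose projective
hypersurface has only isolated singularities, with total Milnor number $\nu$.
An {\em equisingular path} is a path in $\mathcal E(d,\nu)$. For $n=3$ this is
the usual notion: along such a path the singular points do not split
(\cite{Lazzeri}) and keep their topological types (\cite{Le}), and the pairs
$(\mathbb P^2,C)$ are all homeomorphic.

A {\em L\^e--Yomdin function of type $(d,m)$}, $m\ge1$, is a germ
$f=f_d+f_{d+m}+(\text{higher terms})$ such that $f_d\in\mathcal E(d,\nu)$ for
some $\nu$ and $f_{d+m}$ has no zero on $S(f)$. We assume $\nu>0$, since $m$
plays no role otherwise. By \cite{LM},
\begin{equation}\label{muLY}
\mu(f)=(d-1)^n+m\nu.
\end{equation}
The zeta function of $f$ depends only on $n$, $d$, $m$ and the characteristic
polynomials of the monodromies of the singular points of $C(f)$ (\cite{GLM}).

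\subsection{Vanishing cycles of a family of divisors}
Let $M$ be a compact domain with smooth, possibly empty, boundary in a complex
manifold. Let $H_s\subset M$, $s\in\De$, be a holomorphic family of divisors
such that $H_0$ is non-singular along $\partial M$ and transverse to it.
For an isolated singular point $q$ of $H_0$, put
\[
\de(q)=\mu(H_0,q)-\sum_p\mu(H_s,p),
\]
where $s\ne0$ is small and $p$ runs over the singular points of $H_s$ near $q$.

\begin{Lemma}\label{summand}
For small $\si>0$, the space $H^*(H_{[0,\si]},H_\si)$ has a direct summand of
dimension $\de(q)$ for each isolated singular point $q$ of $H_0$. If all
singular points of $H_0$ are isolated, it is the sum of these summands.
\end{Lemma}
\begin{proof}
As the family is proper, this space is, up to a shift, the hypercohomology of
the complex of vanishing cycles of the function $s$ on $H_\De$
(see \cite[\S4.2]{Dimca}). The complex is supported on the singular locus of
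$H_0$, so its stalk at $q$ is a direct summand. The stalk computes the reduced
cohomology of the part of $H_s$ in a Milnor ball at $q$, which has
dimension $\de(q)$.
\end{proof}

\section{$\mu$-Zariski pairs}\label{statements}
\subsection{Zariski pairs and weak Zariski pairs}
Let $C,C'\subset\mathbb P^2$ be reduced curves of the same degree with the same
list of topological types of singular points, and let $N(C),N(C')$ be regular
neighborhoods. The curves form a {\em Zariski pair} if $(N(C),C)$ and
$(N(C'),C')$ are homeomorphic while $(\mathbb P^2,C)$ and $(\mathbb P^2,C')$
are not. They form a {\em weak Zariski pair} if already $(N(C),C)$ and
$(N(C'),C')$ are not homeomorphic. In both cases, no equisingular path joins
$C$ to $C'$.

\subsection{Main theorem}
\subsubsection{Isolated singular points of the tangent cone}
The first result makes no assumption on the tangent cones.

\begin{Theorem}\label{stable}
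Let $h_s$ be a $\mu$-constant family in $n$ variables. After shrinking $\De$,
the following hold.
\begin{enumerate}
\item The number of connected components of $S(h_s)$ is independent of $s$.
\item There are holomorphic maps $p_1,\dots,p_\ell:\De\to\mathbb P^{n-1}$,
$\ell\ge0$, with disjoint graphs such that, for every $s\in\De$, the isolated
points of $S(h_s)$ are exactly $p_1(s),\dots,p_\ell(s)$.
\item The Milnor numbers of $C(h_s)$ and of $\tilde V(h_s)$ at $p_i(s)$ are
independent of $s$.
\end{enumerate}
\end{Theorem}

We prove this in \S\ref{proof}, and first derive its consequences.

\subsubsection{Components of the $\mu$-constant stratum}
\begin{Theorem}\label{component}
Let $\mathcal M_0$ be a connected component of $\mathcal M(\mu)$. Assume that
$S(f)$ is finite for one $f\in\mathcal M_0$, say $f_d\in\mathcal E(d,\nu)$.
Then the initial form of every $g\in\mathcal M_0$ lies in the connected
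component of $\mathcal E(d,\nu)$ which contains $f_d$. Moreover $\mathcal M_0$
is a connected component of the $\mu^*$-constant stratum.
\end{Theorem}
\begin{proof}
Consider the multiplicity of $g$, the number of positive-dimensional connected
components of $S(g)$, and the sum of the Milnor numbers of $C(g)$ at its
isolated singular points. By Theorems \ref{equimultiple} and \ref{stable} and
\S\ref{stratum}, they are constant on $\mathcal M_0$, with values $d$, $0$ and
$\nu$. So $g\mapsto g_d$ is a continuous map $\mathcal M_0\to\mathcal E(d,\nu)$.
The last assertion follows from \eqref{mustar}.
\end{proof}

By \cite{Teissier}, every holomorphic one-parameter family in such a component
is therefore Whitney equisingular.

\subsubsection{$\mu$-Zariski pairs of L\^e--Yomdin functions}
\begin{Theorem}\label{mu-zariski}
Let $f$ and $g$ be L\^e--Yomdin functions in $n$ variables, of types $(d,m)$
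and $(d',m')$. The following conditions are equivalent.
\begin{enumerate}
\item $f$ and $g$ lie in one connected component of the $\mu$-constant stratum.
\item $f$ and $g$ lie in one connected component of the $\mu^*$-constant stratum.
\item $(d,m)=(d',m')$, and $f_d$ and $g_d$ are joined by an equisingular path.
\end{enumerate}
\end{Theorem}
\begin{proof}
Clearly (2) implies (1). By Theorem \ref{component} and \eqref{muLY}, (1)
implies (3). Assume (3), and let $\mathcal E_0$ be the connected component of
$\mathcal E(d,\nu)$ containing $f_d$ and $g_d$. Note that $D\ge\mu+1\ge d+m$.
Let $\mathcal L$ be the set of L\^e--Yomdin polynomials of type $(d,m)$ and
degree at most $D$ with initial form in $\mathcal E_0$. It is open in the
product of $\mathcal E_0$ and a vector space. Each fiber over $\mathcal E_0$ is
the complement of finitely many complex hyperplanes. Hence $\mathcal L$ is
connected, and $\mu^*$ is constant on it by \eqref{mustar} and \eqref{muLY}.
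\end{proof}

\begin{Corollary}\label{pairs}
Let $f_d=0$ and $g_d=0$ be any Zariski pair or weak Zariski pair of plane
curves, in coordinates such that no singular point lies on $z=0$. Then
$f_d+z^{d+m}$ and $g_d+z^{d+m}$ form a $\mu$-Zariski pair for every $m\ge1$.
The same holds for any two L\^e--Yomdin functions of type $(d,m)$ with these
initial forms.
\end{Corollary}
\begin{proof}
The Milnor numbers and the zeta functions agree by \S\ref{LY}, while condition
(3) of Theorem \ref{mu-zariski} fails.
\end{proof}

\section{Proof of Theorem \ref{stable}}\label{proof}
Let $d\ge2$ be the common multiplicity and write
$h_s=h_{s,d}+h_{s,d+1}+\cdots$. We abbreviate $C(h_s)$, $S(h_s)$, $S'(h_s)$,
$V(h_s)$, $\tilde V(h_s)$ to $C_s$, $S_s$, $S_s'$, $V_s$, $\tilde V_s$.
The last two are taken over a fixed Milnor ball of $h_0$ of radius at most $\rho$.

\subsection{Strategy of the argument}
The main point is to show that an isolated point of $S_s$ cannot tend to a
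positive-dimensional component of $S_0$. We use the compact set
\[
Y_s=\{a\in\mathbb C^n\mid\|a\|=1,\ \nabla h_{s,d}(a)=0,\ \re h_{s,d+1}(a)\ge0\},
\]
whose homology turns out to be independent of $s$. If such a degeneration
occurs, a relation in $H_1(Y_0)$ produces a singular point of $\tilde V_0$ which
is isolated and disappears for $s\ne0$. Lemma \ref{summand} will rule this out.

To control $Y_s$ and $C_s$ we need a fact about jets. Fix $k\ge1$. For a Laurent
polynomial $\ga(t)=\sum_ja_jt^j$ with $a_j\in\mathbb C^n$, let $W_s(\ga)$ be
the coefficient of $t^k$ in $h_s(\ga(t))$. Put
\[
Z^k_s=\{(a_1,\dots,a_k)\in\mathbb C^{nk}\mid\re W_s(a_1t+\dots+a_kt^k)\ge0\}.
\]

\begin{Proposition}\label{jets}
Let $I\subset\De$ be a compact line segment and let $I^\circ$ be $I$ with one
end point removed. Then $H^*_c(Z^k_{I^\circ})=0$.
\end{Proposition}

This is a form of the constancy of the cohomology of contact loci. That
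constancy is predicted by the conjecture of \cite{BBLN}, which identifies this
cohomology with Floer cohomology, together with the invariance of the latter
proved in \cite{BP}. For $k=d$, compare \cite[Remark 8.2]{BP}. Here the
proposition is only a tool. As we need this precise form, we prove it directly
in Steps 1 and 2. We use finite-dimensional approximations of the loop space, in
the spirit of Conley and Zehnder \cite{CZ}.

\subsection{Step 1: an inequality for loops}
In Steps 1 and 2 we reparametrize so that $I=[0,1]$ and $I^\circ=[0,1)$, and
$s$ always lies in $I$. The circle $|t|=1$ carries the invariant measure of total
mass $1$. We write $|A|$ for the measure of a set $A$ and $\|\cdot\|_p$ for the
$L^p$-norm. Put
\[
P(\ga)=\sum_{j>0}j\|a_j\|^2,\qquad Q(\ga)=\sum_{j<0}|j|\,\|a_j\|^2,\qquad
G=\nabla h_s\circ\ga=\sum_jG_jt^j.
\]
Then $\partial W_s/\partial a_j=G_{k-j}$. For $0<r\le\rho/100$, consider the
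convex set of Laurent polynomials
\[
B=\{\ga\mid\|a_0\|\le\rho/4,\ P(\ga)\le r^2,\ Q(\ga)\le r^2\}.
\]
It is bounded in the Sobolev space $H^{1/2}(S^1)$, hence relatively compact in
$L^p$ for every $p<\infty$. The $h_s$ are polynomials of bounded degree, so we
obtain two facts. First, $h_s\circ\ga$, $\nabla h_s\circ\ga$ and
$(\operatorname{Hess}h_s)\circ\ga$ are bounded in $L^4$ by a constant $L$
independent of $s$, $r$ and $\ga\in B$. Secondly, the functions $G$ form a
relatively compact subset of $L^2$, and therefore
\begin{equation}\label{tail}
\eps_N:=\sup_{s\in I,\ \ga\in B}\Bigl(\sum_{|j|>N}\|G_{k-j}\|^2\Bigr)^{1/2}
\longrightarrow0\qquad(N\to\infty).
\end{equation}
Let $2c_0>0$ be the minimum of $\|\nabla h_s(\mathbf z)\|$ for $s\in I$ and
$\rho/8\le\|\mathbf z\|\le\rho$. We have
$\|G_0-\nabla h_s(a_0)\|\le L\|\ga-a_0\|_2\le2Lr$. We now fix $r$ with
$2Lr\le c_0$. Then
\begin{equation}\label{zeromode}
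\|G_0\|\ge c_0\quad\text{if $\ga\in B$ and $\|a_0\|\ge\rho/8$.}
\end{equation}

\begin{Lemma}\label{loopLoj}
There is a constant $c_1$ such that $|W_s(\ga)|\le c_1\|G\|_2^{1+\theta}$ for
all $s\in I$ and $\ga\in B$.
\end{Lemma}
\begin{proof}
Divide the circle into the sets
\[
A=\{\|\ga\|>\rho\},\quad A'=\{\rho/2\le\|\ga\|\le\rho\},\quad
A''=\{\|\ga\|<\rho/2\}.
\]
We first show that $|A|\le2|A'|$, by a Calder\'on--Zygmund argument. We have
the classical identity
\[
\iint\frac{\|\ga(t)-\ga(t')\|^2}{|t-t'|^2}=P(\ga)+Q(\ga)\le2r^2.
\]
On an arc $J$ we have $|t-t'|\le2\pi|J|$. It follows that
\begin{equation}\label{arc}
|A\cap J|\,|A''\cap J|\le32\pi^2(r/\rho)^2|J|^2\le|J|^2/16.
\end{equation}
Also $|A|<1/4$, because $\|\ga-a_0\|_2^2\le2r^2$. Consider the maximal
half-open dyadic arcs $J$ with $|A\cap J|>|J|/4$. They are disjoint and cover
the open set $A$. None of them is the whole circle, so maximality gives
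$|A\cap J|\le|J|/2$. By \eqref{arc}, $|A''\cap J|\le|J|/4$. Thus
$|A'\cap J|\ge|J|/4\ge|A\cap J|/2$, and summation gives $|A|\le2|A'|$.

As $\|G\|\ge2c_0$ on $A'$, we get $|A|\le\|G\|_2^2/c_0^2$. Apply
Lemma \ref{Loj} outside $A$ and H\"older's inequality on $A$. Then
\[
|W_s(\ga)|\le\int|h_s\circ\ga|\le c\|G\|_2^{1+\theta}+L|A|^{3/4}
\le c\|G\|_2^{1+\theta}+Lc_0^{-3/2}\|G\|_2^{3/2}.
\]
This proves the lemma, since $\|G\|_2\le L$ and $\theta\le1/2$.
\end{proof}

\subsection{Step 2: proof of Proposition \ref{jets}}
For $N\ge k$, let $B_N\subset B$ be the compact subset where $a_j=0$ for
$|j|>N$. For $\eta\ge0$ put
\[
X_N(\eta)=\{(s,\ga)\in[0,1)\times B_N\mid P(\ga)<r^2,\ \re W_s(\ga)\ge-\eta\}.
\]

\begin{Lemma}\label{exit}
For every sufficiently small $\eta>0$ there is $N\ge k$ such that
$H^*_c(X_N(\eta))=0$.
\end{Lemma}
\begin{proof}
By \eqref{tail} we can choose $N\ge k$ with $\eps_N\le\eta$. Put
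\[
\bar X=\{(s,\ga)\in[0,1]\times B_N\mid\re W_s(\ga)\ge-\eta\},\qquad
E=\bar X\setminus X_N(\eta).
\]
Thus $E$ is the part of the compact set $\bar X$ where $s=1$ or $P=r^2$. It
suffices to show that $E$ is a deformation retract of $\bar X$.

Take a smooth function $\chi:\mathbb C^n\to[0,1]$ which equals $1$ for
$\|a_0\|\le\rho/8$ and $0$ for $\|a_0\|\ge\rho/5$. In the coordinates $a_j$,
$|j|\le N$, define a vector field $v$ by
\[
v_j=\overline{G_{k-j}}\quad(j\ne0),\qquad v_0=\chi(a_0)\overline{G_k}.
\]
The derivative of $\re W_s$ along $v$ is at least $\|v\|^2=\sum_j\|v_j\|^2$.
We claim that, if $\eta$ is small,
\begin{equation}\label{big}
\|v\|>4k\eta/r\quad\text{at the points of $\bar X$ where $\re W_s=-\eta$.}
\end{equation}
Suppose this fails at some point, and let $4k\eta/r<c_0$. Since
$v_k=\overline{G_0}$, \eqref{zeromode} gives $\|a_0\|<\rho/8$, so
$\chi(a_0)=1$. Hence $\|G\|_2\le\|v\|+\eps_N\le(4k/r+1)\eta$. Then
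Lemma \ref{loopLoj} gives $\eta\le c_1(4k/r+1)^{1+\theta}\eta^{1+\theta}$.
The constants do not depend on $N$, so this is false for small $\eta$.

Now consider the smooth vector field $\xi$ with components
\[
\xi_j=\frac{v_j}{\sqrt{\|v\|^2+\eta^2}}+\frac{2j}{r}\,a_j.
\]
It has the following properties on $\bar X$.
\begin{enumerate}
\item[(a)] $W_s$ is weighted homogeneous of degree $k$ when $a_j$ has weight
$j$. So where $\re W_s=-\eta$, \eqref{big} gives
$\xi(\re W_s)\ge\|v\|/\sqrt2-2k\eta/r>0$.
\item[(b)] Where $P=r^2$, the number $b=(\sum_{j>0}j^2\|a_j\|^2)^{1/2}$ is at
least $r$, and $\xi(P)\ge4b^2/r-2b>0$. In the same way $\xi(Q)<0$ where $Q=r^2$.
\item[(c)] $\xi_0=0$ near $\|a_0\|=\rho/4$.
\end{enumerate}
By compactness, $\xi+\la\,\partial/\partial s$ has the same sign properties for
a small constant $\la>0$. A trajectory of this field starting in $\bar X$
remains in $\bar X$ until it reaches $E$, which happens within time $1/\la$.
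It crosses $\{s=1\}$ and $\{P=r^2\}$ transversely and outward, so the time of
arrival is continuous. The flow gives the required deformation retraction
(Wa\.zewski's principle).
\end{proof}

\begin{proof}[Proof of Proposition \ref{jets}]
Let $R_N(\eta)\subset X_N(\eta)$ be the closed subset where $a_j=0$ for all
$j<0$. Let $\ga_+$ be obtained from $\ga$ by deleting the terms with $j<0$.
Since $B$ is convex,
\[
|W_s(\ga)-W_s(\ga_+)|\le L\sqrt{Q(\ga)}\qquad(\ga\in B).
\]
For $T\ge0$ put $(\vphi_T\ga)(t)=\ga(e^Tt)$. This map multiplies $W_s$ by
$e^{kT}$, fixes $a_0$, does not decrease $P$, and multiplies $Q$ by at most
$e^{-2T}$.

Let $\eta_1>0$. Choose $T$ with $Le^{-T}r\le\eta_1/2$. Then choose $\eta$ and
$N$ as in Lemma \ref{exit}, with $e^{kT}\eta\le\eta_1/2$. Denote one-point
compactifications by a hat. We obtain a continuous pointed map
\[
\widehat X_N(\eta)\longrightarrow\widehat R_N(\eta_1),\qquad
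(s,\ga)\longmapsto
\begin{cases}(s,(\vphi_T\ga)_+)&\text{if }P(\vphi_T\ga)<r^2,\\
\infty&\text{otherwise.}\end{cases}
\]
Its restriction to $\widehat R_N(0)$ is homotopic to the inclusion, through the
maps $\vphi_{T'}$ with $0\le T'\le T$. By Lemma \ref{exit}, the restriction
$H^*_c(R_N(\eta_1))\to H^*_c(R_N(0))$ is therefore zero.

On $R_N(\eta_1)$, the function $W_s$ does not involve $a_j$ for $j>k$. So the
pair $(R_N(\eta_1),R_N(0))$ is homeomorphic to the product of
$(R_k(\eta_1),R_k(0))$ and $\mathbb C^{n(N-k)}$. Consequently
$H^*_c(R_k(\eta_1))\to H^*_c(R_k(0))$ is zero for every $\eta_1>0$. The compact
set $\widehat R_k(0)$ is the intersection of the compact sets
$\widehat R_k(\eta_1)$. The continuity of \v Cech cohomology now gives
$H^*_c(R_k(0))=0$.

There is a homeomorphism from the ellipsoid $\{P<r^2\}\subset\mathbb C^{nk}$
onto $\mathbb C^{nk}$ which moves each point along its $\vphi$-orbit. It
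preserves the sign of $\re W_s$. Thus $R_k(0)$ is homeomorphic to
\[
\{(s,a_0,\dots,a_k)\mid s\in I^\circ,\ \|a_0\|\le\rho/4,\ \re W_s\ge0\}.
\]
Here $W_s=\nabla h_s(a_0)\cdot a_k+(\text{terms without }a_k)$. So the open
subset $a_0\ne0$ is a bundle of closed real half-spaces, and its $H^*_c$
vanishes. Its complement is $Z^k_{I^\circ}$, and the proposition follows.
\end{proof}

\subsection{Step 3: the cases $k=d$ and $k=d+1$}
We return to the original parameter $s\in\De$. We use repeatedly the following
consequence of the long exact sequence: if $H^*_c$ vanishes for two of a space,
a closed subset and its complement, then it vanishes for the third. Note also
that $H_c^*(I^\circ\times M)=0$ for any locally compact space $M$.

\begin{Lemma}\label{CY}
Let $I\subset\De$ be a compact line segment and let $e$ be either end point.
Then $H^*(C_I,C_e)=0$ and $H^*(Y_I,Y_e)=0$.
\end{Lemma}
\begin{proof}
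Put $I^\circ=I\setminus\{e\}$. We must show that $H^*_c$ vanishes for
$C_{I^\circ}$ and $Y_{I^\circ}$.

For $k=d$, the set $Z_s^k$ is defined by $\re h_{s,d}(a_1)\ge0$. By
Proposition \ref{jets}, $H_c^*$ vanishes for
$\{(s,a)\in I^\circ\times\mathbb C^n\mid\re h_{s,d}(a)<0\}$. This space is the
product of an open sector and $\{(s,a)\mid s\in I^\circ,\ h_{s,d}(a)=-1\}$.
The quotient of the latter by the $d$-th roots of unity is
$(I^\circ\times\mathbb P^{n-1})\setminus C_{I^\circ}$. Hence
$H^*_c(C_{I^\circ})=0$.

For $k=d+1$, the set $Z_s^k$ is defined by
\[
\re\bigl(\nabla h_{s,d}(a_1)\cdot a_2+h_{s,d+1}(a_1)\bigr)\ge0.
\]
The open part of $Z^k_{I^\circ}$ where $\nabla h_{s,d}(a_1)\ne0$ is a bundle of
closed half-spaces. Removing it and dropping the free variables
$a_2,\dots,a_k$, we see that $H^*_c$ vanishes for
\[
\{(s,a)\in I^\circ\times\mathbb C^n\mid\nabla h_{s,d}(a)=0,\ \re h_{s,d+1}(a)\ge0\}.
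\]
The complement of $I^\circ\times\{0\}$ in this set is
$Y_{I^\circ}\times\mathbb R_{>0}$. Hence $H^*_c(Y_{I^\circ})=0$.
\end{proof}

\begin{Lemma}\label{delta}
For each of the families $C_s$ and $\tilde V_s$, we have $\de(q)=0$ at every
isolated singular point $q$ of the member $s=0$.
\end{Lemma}
\begin{proof}
Let $I^\circ=[0,\si)$ with $\si>0$ small. For $C_s$, combine Lemmas
\ref{summand} and \ref{CY}. The origin is the only singular point of $V_0$, and
$\de(0)=0$ because $\mu$ is constant. So Lemma \ref{summand} gives
$H^*_c(V_{I^\circ})=0$. We have
\[
\tilde V_{I^\circ}\setminus C_{I^\circ}\cong
V_{I^\circ}\setminus(I^\circ\times\{0\})
\]
and $H^*_c(C_{I^\circ})=0$. Therefore $H^*_c(\tilde V_{I^\circ})=0$, and we
apply Lemma \ref{summand} again.
\end{proof}

\subsection{Step 4: isolated points stay isolated}
Choose disjoint open neighborhoods of the connected components of $S_0$. After
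shrinking $\De$, their union contains every $S_s$. Fix one component $\Si_0$,
and let $\Si_s$ be the part of $S_s$ in its neighborhood. Then $\Si_\De$ is
open and closed in $S_\De$. It is an analytic set which is proper over $\De$.
So we may assume that $\dim\Si_s$ is constant for $s\ne0$, and at most
$\dim\Si_0$.

From now on $Y_s$ denotes only the part lying over $\Si_s$. Lemma \ref{CY}
remains true for this open and closed part. Thus, for the segment $I$ from $0$
to any $s\ne0$, the inclusions induce isomorphisms
\begin{equation}\label{iso}
H_*(Y_0)\cong H_*(Y_I)\cong H_*(Y_s).
\end{equation}
For $q\in\mathbb P^{n-1}$, let $O_q\subset S^{2n-1}$ be the oriented Hopf circle
over $q$. The fiber of $Y_s\to\Si_s$ over $q$ is $O_q$ if $q\in S'_s$.
Otherwise it consists of $d+1$ disjoint closed arcs. The group $\Omega$ of
$(d+1)$-th roots of unity acts on $Y_s$ and permutes these arcs transitively.

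\begin{Assertion}\label{connected}
$\Si_s$ is non-empty and connected for every $s\in\De$.
\end{Assertion}
\begin{proof}
The map $Y_s/\Omega\to\Si_s$ is a surjection of compact spaces with connected
fibers. So $H_0(\Si_s)\cong H_0(Y_s)^\Omega$. The isomorphisms \eqref{iso} are
$\Omega$-equivariant, and $\Si_0$ is connected.
\end{proof}

Suppose that $\Si_s$ is a single point $p(s)$ for $s\ne0$. The closure of
$\Si_{\De\setminus\{0\}}$ is an analytic curve of degree one over $\De$. So $p$
extends to a holomorphic map on $\De$, with $p(0)\in\Si_0$.

\begin{Assertion}\label{point}
In this situation $\Si_0=\{p(0)\}$.
\end{Assertion}
\begin{proof}
Assume the contrary. Since $\Si_0$ is a connected projective algebraic set, it
contains an irreducible projective curve $\Ga$ through $p(0)$. Put
$g=h_{0,d+1}$.

{\em (i) We compute $H_1(Y_0)$.} The quotient $Y_0/\Omega$ is connected, so
$\Omega$ permutes the connected components of $Y_0$ transitively. The form $g$
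vanishes at some point of $\Ga$. The Hopf circle over that point lies in $Y_0$
and is $\Omega$-invariant. Hence $Y_0$ is connected. By \eqref{iso}, $Y_s$ is
connected for $s\ne0$, so it cannot consist of $d+1$ arcs. Therefore
$p(s)\in S'_s$ and $Y_s=O_{p(s)}$. By continuity $p(0)\in S'_0$, and the
circles $O_{p(s)}$ and $O_{p(0)}$ are homotopic in $Y_I$. Now \eqref{iso} shows
that $H_1(Y_0)$ is one-dimensional, with generator $[O_{p(0)}]$. For
$q\in\Si_0\cap S'_0$, define $\kappa(q)\in\mathbb Q$ by
\[
[O_q]=\kappa(q)\,[O_{p(0)}].
\]

{\em (ii) If $q$ is not isolated in $S'_0$, then $\kappa(q)=0$.} In this case
$q$ lies on an irreducible curve contained in $\Si_0\cap S'_0$. The pull-back
of the Hopf fibration to its normalization has non-zero Euler number. So the
fiber is rationally homologous to zero in the total space, which maps
into $Y_0$.

{\em (iii) $\kappa$ takes a negative value.} Since $\kappa(p(0))=1$, (ii) shows
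that $g$ does not vanish identically on $\Ga$. Let $K\to\tilde\Ga$ be the
pull-back of the Hopf fibration to the normalization of $\Ga$. Let
$x_1,\dots,x_l\in\tilde\Ga$ be the zeros of $g$, with orders $m_i>0$ and images
$q_i\in\Ga$. Over disjoint small disks around the $x_i$, choose coordinates
$(u,\la)$ on $K$, with $|u|\le1$ and $|\la|=1$, in which $g$ is a positive
function times $u^{m_i}\la^{d+1}$.

Over the complement of the open disks, the set where $g$ is real and positive
is a covering of degree $d+1$. It is a compact oriented surface which maps into
$Y_0$. Its boundary over the $i$-th circle $|u|=1$ has total degree $d+1$ in
$u$, hence total degree $-m_i$ in $\la$. Contracting $u$ radially to $0$ keeps
$g$ real and non-negative. So this boundary is homologous in $Y_0$ to
$-m_iO_{q_i}$. We conclude that
\[
\sum_{i=1}^l m_i\,\kappa(q_i)=0.
\]
One of the $q_i$ is $p(0)$, and its term is positive. Hence $\kappa(q)<0$ for
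some $q=q_i$.

{\em (iv) The contradiction.} We have $q\ne p(0)$, and by (ii) $q$ is isolated
in $S'_0$. By \S\ref{blowup}, $q$ is an isolated singular point of
$\tilde V_0$. For small $s\ne0$, the set $S_s$ has no point near $q$, so
$\tilde V_s$ is non-singular near $q$. Thus $\de(q)=\mu(\tilde V_0,q)>0$,
contrary to Lemma \ref{delta}.
\end{proof}

We can now finish the proof. Assertion \ref{connected}, applied to each
component of $S_0$, gives (1). If $\Si_0$ is a point, then $\Si_s$ is finite,
non-empty and connected, hence a point. The converse is Assertion \ref{point}.
This gives (2). Finally, $p_i(s)$ is the only possible singular point of $C_s$
or of $\tilde V_s$ near $p_i(0)$, so (3) follows from Lemma \ref{delta}.
This completes the proof of Theorem \ref{stable}. \qed

\section{Examples and remarks}\label{examples}
\subsection{Examples}
\noindent{\em Example 1.} The appendix of \cite{Oka} considers two sextics with
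$9$ nodes: an irreducible one and a union of two smooth cubics. It also
considers three sextics with $10$ nodes, having one, two and three irreducible
components. In each group the numbers of components differ, so no equisingular
path joins two of the curves. By Theorem \ref{mu-zariski}, for every $m\ge1$
they give a $\mu$-Zariski pair with $\mu=125+9m$ and a $\mu$-Zariski triple
with $\mu=125+10m$.

\smallskip
\noindent{\em Example 2.} For a Zariski pair of irreducible curves with simple
singularities, the links of $f_d+z^{d+m}$ and $g_d+z^{d+m}$ are diffeomorphic
(\cite{Oka}). By Corollary \ref{pairs}, these germs lie in different components
of the full $\mu$-constant stratum, whether or not the Alexander polynomials of
the curves agree. Theorem \ref{mu-zariski} also separates curves with
homeomorphic embeddings which lie in different connected components of
$\mathcal E(d,\nu)$; compare \cite{RS}.

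\subsection{The assumption of Theorem \ref{component}}
The finiteness of $S(f)$ cannot be weakened to $\dim S(f)\le1$. The family
$x^5+sxy^6+y^7z+z^{15}$ of Brian\c con and Speder \cite{BS} is $\mu$-constant
but not $\mu^*$-constant, and $S$ is a line. There are also $\mu$-constant
families of surfaces whose projective tangent cones are not all homeomorphic
(\cite{ABLM}).

\smallskip
\noindent{\em A related problem.} By Theorem \ref{stable}, the conditions
$S(f)=\emptyset$ and $\dim S(f)=0$ are preserved on a connected component of
the $\mu$-constant stratum. Hence $\dim S(f)$ is constant on it when $n\le3$.
Is this true for every $n$? Our argument does not decide this when
$\dim S(f)\ge1$ and $n\ge4$.

\end{document}
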